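\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\gsl}{\mathfrak{sl}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\kk}{\Bbbk}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\ox}{\otimes}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Contiguity Equations]{Contiguity Equations Compatible with\\
Dynamical and Rational qKZ Equations}
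\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a simple Lie algebra and a linear family of irreducible Yangian modules in category $\mathcal O$, we construct commuting difference operators that shift the highest weights and the Planck constant as well as the evaluation points. These operators have rational coefficients, commute with the dynamical differential operators, and include the rational qKZ operators. We prove that no other shifts are possible. For generic highest weights, the difference and differential systems are centralizers of each other.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a complex simple Lie algebra of rank $r$. Two systems of equations are attached to a tensor product of $n$ modules over the Yangian of $\g$. They are the rational quantized Knizhnik--Zamolodchikov (qKZ) equations \cite{FR},
\begin{equation}\label{qKZ}
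U(z_1,\dots,z_j+p,\dots,z_n;q)=K_j(z;q)\,U(z;q),\qquad j=1,\dots,n,
\end{equation}
and the dynamical equations,
\begin{equation}\label{DYN}
\Bigl(p\,q_i\frac{\partial}{\partial q_i}+L_i(z;q)\Bigr)U(z;q)=0,\qquad i=1,\dots,r.
\end{equation}
Tarasov and Varchenko introduced the second system for $\gl_N$ in \cite{TV2}. In \cite{TV3} they proved that it is compatible with the first one on tensor products of evaluation Verma modules. Toledano Laredo \cite{TL} extended the construction and the compatibility to all $\g$. In that generality, system \eqref{DYN} is called the trigonometric Casimir connection.

The points $z_j$ are only some of the parameters of the operators $L_i$. An irreducible Yangian module in category $\mathcal O$ is determined by the Planck constant $\hbar$ and by the zeros and poles of $r$ rational functions. Let all these numbers be linear functions of a point $x$ of a vector space. In this paper we extend \eqref{qKZ} to a system
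\begin{equation}\label{CONT}
U(x+p\nu;q)=K_\nu(x;q)\,U(x;q)
\end{equation}
with rational coefficients, which we call the contiguity equations. Here $\nu$ is any vector at which $\hbar$, the zeros and the poles take integer values. We prove that equations \eqref{CONT} are compatible with each other and with \eqref{DYN}, and that no other $\nu$ can occur. For families with nonconstant highest weights and enough such vectors $\nu$, we also prove that the operators of \eqref{DYN} and \eqref{CONT} are centralizers of each other. In the setting of \cite{TV3} we obtain $nN+1$ commuting difference operators instead of $n$, and each qKZ operator is a product of $N$ of them.

Some cases of equations \eqref{CONT} are known. For $\gsl_2$, Mukhin and Varchenko \cite{MV} found an extended qKZ system that shifts highest weights together with evaluation points. Etingof and Varchenko \cite{EV} call a family of flat connections periodic if it has rational shift operators in all its parameters. They establish this property for many KZ, Dunkl and Casimir connections. For the trigonometric Casimir connection they derive it from the identification with the quantum connection of a Nakajima variety \cite{MO}. That identification concerns simply laced $\g$ and tensor products of fundamental modules; see \cite{COZZ} for its extension to quivers with potential. Our construction is algebraic and applies to every $\g$ and every linear family of irreducible modules, finite-dimensional or not. The operators $K_\nu$ are computed by a finite procedure, but we do not have a closed formula for them in general.

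We identify a weight space of the module with a space of Mellin--Barnes integrands modulo total differences, and then show that this space does not change when the parameters are shifted. The first step follows the description of the $\gsl_2$ qKZ equations as a discrete Gauss--Manin connection in \cite{TV1}. It uses weight functions, of which other constructions can be found in \cite{EKP}, \cite{AO}. It also uses shuffle algebras and iterated residues, in the way they are used for quantum loop algebras in \cite{E}, \cite{N}. For the second step we assign real positions to the integration variables, an idea taken from weighted KLR algebras \cite{W}.

\section{Dynamical, qKZ and contiguity operators}

\subsection{The Yangian}

Let $\alpha_1,\dots,\alpha_r$ be the simple roots. Normalize the invariant form so that the short roots have square length $2$; in the simply laced case all roots count as short. Set $d_{ij}=(\alpha_i,\alpha_j)/2$. For $\gamma=\sum\gamma_i\alpha_i$ write $|\gamma|=\sum\gamma_i$ and $q^\gamma=\prod q_i^{\gamma_i}$. For each positive root $\beta=\sum\beta_i\alpha_i$ fix vectors $e_\beta,f_\beta\in\g$ of weights $\beta,-\beta$ with $(e_\beta,f_\beta)=1$.

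Let $E$ be a finite-dimensional complex vector space, $\kk=\C(E)$ its field of rational functions, and $\hbar\in E^*$ a nonzero linear form. The Dynkin diagram is a tree, so we can fix $c_i\in\frac12\Z$ such that $\kappa_{ij}=d_{ij}+c_i-c_j$ is an integer whenever $d_{ij}\ne0$. Set
\[
\zeta_{ij}(u)=\begin{cases}(u-d_{ii}\hbar)/u,& i=j,\\
\sgn(j-i)\,(u-\kappa_{ij}\hbar),& d_{ij}<0,\\ 1,& d_{ij}=0,\end{cases}
\qquad
\omega_{ij}(u)=\frac{\zeta_{ij}(u)}{\zeta_{ji}(-u)}=\frac{u-\kappa_{ij}\hbar}{u+\kappa_{ji}\hbar}\,.
\]

Let $Y$ be the Yangian of $\g$ over $\kk$ with parameter $\hbar$, and let $x^\pm_{i,s},\xi_{i,s}$, $s\ge0$, be its Drinfeld generators. Define elements $e_i[g]$, $f_i[g]$, linear in $g\in\kk[t]$, and series $\xi_i(u)$ by
\[
e_i[(t-c_i\hbar)^s]=x^+_{i,s},\qquad f_i[(t-c_i\hbar)^s]=x^-_{i,s},\qquad
\xi_i(u)=1+\hbar\sum_{s\ge0}\frac{\xi_{i,s}}{(u-c_i\hbar)^{s+1}}\,.
\]
We identify $e_i=e_i[1]$ and $f_i=f_i[1]$ with $e_{\alpha_i}$ and $f_{\alpha_i}$. Rational functions of $u$ are expanded at infinity, $\res$ is the coefficient of $u^{-1}$, and $(\,\cdot\,)_+$ is the polynomial part. The series $\xi_i(u)$ commute, and
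\begin{equation}\label{rel}
\begin{gathered}
\xi_i(u)\,f_j[g]\,\xi_i(u)^{-1}=f_j[g(t)\,\omega_{ij}(u-t)],\\
\hbar\,\bigl[e_i[g],f_j[h]\bigr]=\delta_{ij}\res\bigl(g(u)h(u)\xi_i(u)\bigr).
\end{gathered}
\end{equation}
The first relation also holds for $e_j[g]$, with $\omega_{ij}^{-1}$ in place of $\omega_{ij}$.

The coefficient of $u^{-s-1}$ in $\log\omega_{ij}(u-t)$ is $-2d_{ij}\hbar\,t^s$ plus lower powers of $t$, and the matrix $(d_{ij})$ is invertible. Hence there are unique linear combinations $H_{i,s}$ of the coefficients of the series $\log\xi_j(u)$ such that
\begin{equation}\label{H}
\bigl[H_{i,s},f_j[g]\bigr]=\delta_{ij}f_j[t^sg],\qquad
\bigl[H_{i,s},e_j[g]\bigr]=-\delta_{ij}e_j[t^sg].
\end{equation}
Put $H_i=H_{i,1}$. The algebra $Y$ is generated by $\g$ and $H_1,\dots,H_r$. It has a coproduct for which the elements of $\g$ are primitive and
\begin{equation}\label{cop}
\Delta(H_i)=H_i\ox1+1\ox H_i+\hbar\sum_{\beta>0}\beta_i\,e_\beta\ox f_\beta .
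\end{equation}
It has automorphisms $\rho_z$ that replace $g(t)$ by $g(t+z)$ in $e_i[g]$ and $f_i[g]$. It has a triangular decomposition $Y=Y^-\ox Y^0\ox Y^+$, where the factors are generated by the $f_i[g]$, the $\xi_{i,s}$ and the $e_i[g]$, respectively. Finally, there is a $\g$-equivariant linear map $J:\g\to Y$ such that the image of the Cartan subalgebra and the elements $H_i$ have the same span modulo the subspace $U_{\le2}(\g)$ of elements of degree at most two in $U(\g)$.

For these standard facts see \cite{D}, \cite{L}, \cite{GNW}, \cite{TL}. Our coproduct is opposite to that of \cite{GNW}, in order to agree with \cite{TV3}.

\subsection{Families of modules and the rational $R$-matrix}

For each $i$ let $A_i(u)$, $B_i(u)$ be coprime monic polynomials of equal degree whose roots are linear forms on $E$. Set $\Psi_i=A_i/B_i$. Let $V$ be the irreducible $Y$-module generated by a vector $v_0$ with
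\[
e_i[g]\,v_0=0,\qquad \xi_i(u)\,v_0=\Psi_i(u)\,v_0 .
\]
We call $V$ a \emph{linear family}. Arbitrary linear relations between $\hbar$ and the roots are allowed. Put
\[
E_\Z=\{\nu\in E\mid \hbar\text{ and all roots of all }A_i,B_i\text{ take integer values at }\nu\}.
\]

Grade $Y^-$ and $V=\bigoplus V_\gamma$ by $\deg f_i[g]=\alpha_i$ and $\deg v_0=0$. The weight spaces $V_\gamma$ are finite-dimensional; see Section \ref{s:res}. On a module with a distinguished highest weight vector, $\bar H_{i,s}$ and $\bar H_i$ denote $H_{i,s}$ and $H_i$ minus their eigenvalues on that vector.

In terms of the variable $t/\hbar$, both $Y$ and $V$ are defined over the subfield $\kk_0\subset\kk$ of functions homogeneous of degree zero. A basis of $V_\gamma$ defined over $\kk_0$ is called \emph{homogeneous}. In such a basis the entries of $\bar H_i$ and $\hbar f_\beta e_\beta$ are homogeneous of degree one.

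Let $V_1,\dots,V_n$ be linear families over a space $E_0$. Let $E=E_0\oplus\C^n$, with coordinates $z_1,\dots,z_n$ on $\C^n$. Denote by $V_j(z_j)$ the pull-back of $V_j\ox\kk$ by $\rho_{-z_j}$. Its highest weight is obtained from that of $V_j$ by the substitution $u\mapsto u+z_j$. Consider
\begin{equation}\label{tens}
V=V_1(z_1)\ox\dots\ox V_n(z_n).
\end{equation}
The product of the highest weight vectors is a highest weight vector, and the functions $\Psi_i$ multiply. So $V$ is a linear family by the following standard lemma.

\begin{lem}\label{irr}
The module \eqref{tens} is irreducible.
\end{lem}

\begin{proof}
By induction it suffices to treat $V'(z)\ox V''$, where $V',V''$ are irreducible and do not depend on $z$. Extend scalars to Laurent series in $z^{-1}$. Let $S\ne0$ be a submodule, and let $S_0\subset V'\ox V''$ be spanned by the leading coefficients of its elements. The weight spaces of $S$ and $S_0$ have the same dimensions.

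As $z\to\infty$, the operator $-z^{-1}\bar H_i$ tends to the operator that multiplies $V'_\gamma\ox V''$ by $\gamma_i$. By Hensel's lemma, on each weight space the projector onto $V'_\gamma\ox V''$ is the limit of an idempotent $P$ that is a polynomial in the $\bar H_i$. Moreover, $P(\bar H_i+z\gamma_i)P$ tends to the corresponding block of $\bar H_i\ox1+1\ox\bar H_i$. Thus $S_0$ is bigraded and is invariant under $\g$ and $\bar H_i\ox1+1\ox\bar H_i$. It is therefore invariant under $\g\oplus\g$, and under $Y\ox Y$ by \eqref{H}. Hence $S_0=V'\ox V''$.
\end{proof}

Consequently, there is a unique isomorphism $V_j(z_j)\ox V_k(z_k)\to V_k(z_k)\ox V_j(z_j)$ matching the highest weight vectors. Write it as $P\,R^{(j,k)}(z_j-z_k)$, where $P$ is the flip. The operator $R^{(j,k)}$ is the rational $R$-matrix.

\subsection{The qKZ and dynamical operators}

Fix a nonzero complex number $p$, and let $\K=\kk(q_1,\dots,q_r)$. For $\nu\in E$ put $(T_\nu\phi)(x;q)=\phi(x+p\nu;q)$. A \emph{difference operator with shift $\nu$} is an additive map $Z$ of $V_\gamma\ox\K$ to itself such that $Z(\phi v)=T_\nu(\phi)Z(v)$ for $\phi\in\K$. In a basis, $Z$ is a matrix of rational functions times $T_\nu$.

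The \emph{dynamical operators} on $V_\gamma\ox\K$ are
\[
D_i=p\,q_i\frac{\partial}{\partial q_i}+L_i,\qquad
L_i=\bar H_i+\hbar\sum_{\beta>0}\beta_i\,\frac{q^\beta}{1-q^\beta}\,f_\beta e_\beta .
\]
Up to a scalar gauge transformation on each weight space, they define the connection of \cite{TL}. For the module \eqref{tens}, the \emph{qKZ operators} are $K_j^{-1}T_{z_j}$, where
\begin{multline*}
K_j=\bigl(R^{(1,j)}(z_1-z_j-p)\cdots R^{(j-1,j)}(z_{j-1}-z_j-p)\bigr)^{-1}\\
\times q^{(j)}\,R^{(j,n)}(z_j-z_n)\cdots R^{(j,j+1)}(z_j-z_{j+1}).
\end{multline*}
Here $T_{z_j}$ increases $z_j$ by $p$, and $q^{(j)}$ acts on the subspace $(V_j)_\gamma$ of the $j$-th factor as $q^\gamma$.

\subsection{Compatibility of contiguity and dynamical operators}

Let $V$ be any linear family.

\begin{thm}\label{main}
On every space $V_\gamma\ox\K$ there are difference operators $Z_\nu$ with shifts $\nu\in E_\Z$ such that
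\[
Z_0=1,\qquad Z_\nu Z_{\nu'}=Z_{\nu+\nu'},\qquad [Z_\nu,D_i]=0 .
\]
They have the following further properties.
\begin{enumerate}
\item[a)] If $V$ is the module \eqref{tens} and $\nu$ is the $j$-th basis vector of $\C^n$, then $Z_\nu$ is the qKZ operator $K_j^{-1}T_{z_j}$.
\item[b)] If $\hbar(\nu)=0$, then the matrix of $Z_\nu$ in a homogeneous basis has no pole along the hyperplane $\hbar=1$.
\end{enumerate}
\end{thm}

We call $Z_\nu=K_\nu^{-1}T_\nu$ the \emph{contiguity operators}. By b), those that do not shift $\hbar$ exist in the usual normalization $\hbar=1$ for every step $p\ne0$. In that normalization, the shift $\hbar\mapsto\hbar+p$ replaces $1/p$ by $1/p+1$.

The next two theorems show that the system cannot be enlarged. Let $C_\gamma\subset\End_\kk V_\gamma$ be the commutant of all operators $\bar H_i$ and $f_\beta e_\beta$.

\begin{thm}\label{conv}
Let $\dim V>1$ and $\nu\in E$. Invertible difference operators with shift $\nu$ commuting with $D_1,\dots,D_r$ exist on all spaces $V_\gamma\ox\K$ if and only if $\nu\in E_\Z$. For $\nu\in E_\Z$, the difference operators with shift $\nu$ on $V_\gamma\ox\K$ that commute with $D_1,\dots,D_r$ are exactly the elements of $C_\gamma Z_\nu$.
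\end{thm}

The value of the $\g$-weight of $v_0$ on the $i$-th simple coroot is $\mu_i=\res\Psi_i/(d_{ii}\hbar)\in\kk$.

\begin{thm}\label{cent}
Assume that none of the functions $\mu_1,\dots,\mu_r$ is constant. Then $C_\gamma=\kk$ for all $\gamma$. If, in addition, $E_\Z$ spans $E$, then a differential operator in $q$ with coefficients in $\End V_\gamma\ox\K$ commutes with all $Z_\nu$ if and only if it is a polynomial in $D_1,\dots,D_r$ with coefficients in $\C(q)$.
\end{thm}

Theorem \ref{main} is proved in Section \ref{s:coh}, and Theorems \ref{conv} and \ref{cent} in Section \ref{s:compl}.

\subsection{Verma modules over $\gl_N$}

Let $\g=\gsl_N$ and $c_i=-i/2$. Let $V_j$ be the Verma module over $\gl_N$ with indeterminate highest weight $\Lambda^{(j)}$. For comparison with \cite{TV3}, put $\hbar=1$ first. The dynamical operators of that paper can be written as
\begin{gather*}
\mathsf D_a=p\lambda_a\frac{\partial}{\partial\lambda_a}+L^0_a-\sum_{b\ne a}\frac{\lambda_{\max(a,b)}}{\lambda_a-\lambda_b}\,(e_{ab}e_{ba}-e_{aa}),\\
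L_a^0=\frac{e_{aa}^2}2-\sum_jz_je^{(j)}_{aa}-\sum_b\sum_{j<k}e^{(j)}_{ab}e^{(k)}_{ba}+\sum_{b<a}(e_{ab}e_{ba}-e_{aa}).
\end{gather*}
Let $h_a$ be the eigenvalue of $L^0_a$ on $v_0$. The evaluation homomorphism makes each $V_j$ a $Y$-module in such a way that $\bar H_i$ acts on \eqref{tens} as $\sum_{a>i}(L_a^0-h_a)$; cf.\ \cite[Section 5]{TL}. Set
\[
q_i=\lambda_{i+1}/\lambda_i,\qquad G=\prod_a\lambda_a^{h_a/p}\prod_{b<a}(1-\lambda_a/\lambda_b)^{e_{aa}/p}.
\]
The function $G$ is scalar on each weight space. The conjugation $X\mapsto GXG^{-1}$ sends $\sum_{a>i}\mathsf D_a$ to $D_i$ and $\sum_a\mathsf D_a$ to $p\sum_a\lambda_a\partial/\partial\lambda_a$. It sends the qKZ operators of \cite{TV3} to $K_j^{-1}T_{z_j}$. So Theorem \ref{main} contains the compatibility theorem of \cite{TV3}.

Now restore $\hbar$. The action of $\bar H_i$ on $f_iv_0$ in each factor gives
\[
B_i(u)=\prod_{j=1}^n(u-x_{j,i}),\qquad A_i(u)=\prod_{j=1}^n(u-x_{j,i+1}-\hbar),
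\]
where $x_{j,a}=\hbar\,(\Lambda^{(j)}_a-a+\frac12)-z_j$. Take $\hbar$ and the $x_{j,a}$ as coordinates on $E$. Then $E_\Z=\Z^{nN+1}$, and all assumptions of Theorem \ref{cent} hold.

\begin{cor}
On a tensor product of $n$ Verma modules over $\gl_N$, the dynamical operators commute with $nN+1$ pairwise commuting difference operators: the operators $Z_{j,a}$, which shift $x_{j,a}$ by $-p$, and an operator that shifts $\hbar$ by $p$. The $j$-th qKZ operator equals $Z_{j,1}\cdots Z_{j,N}$. On each weight space, every differential operator commuting with these $nN+1$ operators is a polynomial in the dynamical operators over $\C(q)$.
\end{cor}

The assumption on the $\mu_i$ in Theorem \ref{cent} cannot be omitted. For $N\ge4$, some weight spaces of finite-dimensional irreducible $\gsl_N$-modules are reducible under the self-adjoint operators $f_\beta e_\beta$, see \cite{MTL}. For the corresponding evaluation modules, the formula for $L_a^0$ with $n=1$ shows that $C_\gamma\ne\kk$.

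\section{Weight functions}

\subsection{The shuffle algebra and iterated residues}\label{s:res}

Given $\gamma$, take $m=|\gamma|$ variables $t_1,\dots,t_m$ with colours $i_1,\dots,i_m$, where $\sum\alpha_{i_k}=\gamma$. Let $S_\gamma$ be the group of colour-preserving permutations, $\Sym$ the sum over this group, and $\cP_\gamma=\kk[t_1,\dots,t_m]^{S_\gamma}$. Put
\[
\zeta(k,l)=\zeta_{i_ki_l}(t_k-t_l),\qquad \pi_{i,s}=\sum_{k:\,i_k=i}t_k^s,\qquad \pi_i=\pi_{i,1}.
\]
The space $\cP=\bigoplus\cP_\gamma$ is an associative algebra with the product
\[
F*F'=\sum F(t')\,F'(t'')\prod_{t_k\in t',\ t_l\in t''}\zeta(k,l).
\]
The sum is over all splittings of the variables into two sets $t',t''$ with the appropriate colours. The poles at $t_k=t_l$ are simple and cancel by symmetry. The maps
\[
F\mapsto F^A=F\prod_kA_{i_k}(t_k),\qquad F\mapsto F^B=F\prod_kB_{i_k}(t_k)
\]
are algebra endomorphisms. Set $\cJ_\gamma=\sum_j\cP_{\gamma-\alpha_j}*\cP_{\alpha_j}^B$, so that $\cJ_0=0$.

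Let $y$ be a linear combination of words in the $f_i[g]$. Define $\bar y\in\cP$ by replacing each $f_i[g]$ by $g\in\cP_{\alpha_i}$ and the product by $*$. For an ordering of the variables and polynomials $g,F\in\kk[t_1,\dots,t_m]$ set
\[
\varphi_g(F)=\res_{t_1}\cdots\res_{t_m}\frac{g\,F}{\prod_kB_{i_k}(t_k)\prod_{k<l}\zeta(k,l)}\,.
\]

\begin{lem}\label{resid}
\leavevmode
\begin{enumerate}
\item[a)] If $\deg y=\gamma$ and $g=g_1(t_1)\cdots g_m(t_m)$, then
\[
\hbar^m\,e_{i_1}[g_1]\cdots e_{i_m}[g_m]\,y\,v_0=\varphi_g(\bar y^A)\,v_0 .
\]
\item[b)] Every $\varphi_g$ vanishes on $\cJ_\gamma$.
\item[c)] All $\varphi_g$ vanish on one ideal of finite codimension. Each coordinate of each zero of this ideal is a root of some $B_i$ plus an integer multiple of $\hbar$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the map $F\mapsto\res_{t_m}\bigl(g_mF/(B_{i_m}(t_m)\prod_{k<m}\zeta(k,m))\bigr)$ from $\cP_\gamma$ to $\cP_{\gamma-\alpha_{i_m}}$. Suppose that $F$ is a shuffle product, and take the terms in which $t_m$ is assigned to a given factor. The division cancels $\zeta(k,m)$ for the variables $t_k$ of the earlier factors. For the variables of the later factors it leaves $\omega_{i_mi_k}(t_m-t_k)$.

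By \eqref{rel}, the same terms arise when $e_{i_m}[g_m]$ is commuted with one letter of $y$ and the resulting series $\xi_{i_m}$ is moved to $v_0$. Hence $\hbar\,e_{i_m}[g_m]\,yv_0=y'v_0$, where $\bar y'^{A}$ is the image of $\bar y^A$. Induction on $m$ gives a).

Let $F=F'*(hB_j)$. The term with $t_m$ in the last factor becomes polynomial in $t_m$ and has zero residue. The remaining terms give an element of $\cJ_{\gamma-\alpha_{i_m}}$. Induction gives b).

Let $Q_l$ be the product of $B_{i_l}(t_l)$ and the numerators of the $\zeta(k,l)$ with $k<l$. If $F$ is divisible by $Q_l$, then the function obtained after taking the residues in $t_m,\dots,t_{l+1}$ is polynomial in $t_l$. So $\varphi_g$ vanishes on $(Q_1,\dots,Q_m)$. The intersection of these ideals over all orderings satisfies c).
\end{proof}

The polynomial $\bar y$ depends only on the element $y\in Y^-$. Indeed, let $y=0$ in $Y$. Apply a) to a module for which $\Psi_i$ has simple poles at the points $b_k$ with $i_k=i$, where $b_1,\dots,b_m\in\C\hbar$ are distinct modulo $\Z\hbar$. Choose $g$ equal to $1$ at $b=(b_1,\dots,b_m)$ and vanishing to high order at the other zeros of the ideal in c). Then $\varphi_g(\bar y^A)$ is a nonzero multiple of $\bar y(b)$. Such points $b$ are Zariski dense, so $\bar y=0$.

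Since $V$ is irreducible, a) also shows that
\begin{equation}\label{crit}
yv_0=0\iff\varphi_g(\bar y^A)=0\ \text{ for all $g$ and all orderings.}
\end{equation}
By \eqref{H}, the map $y\mapsto\bar y$ turns $\ad H_i$ into multiplication by $\pi_i$. Hence c) implies that $\dim V_\gamma<\infty$ and that \emph{the eigenvalues of $\bar H_i$ on $V_\gamma$ belong to $E^*$}. Also, $f_i[g]v_0=0$ if and only if $B_i$ divides $g$.

\subsection{The weight function of a linear family}

Let $M$ be the Verma module over $Y$ with highest weight $(1,\dots,1)$. By the triangular decomposition we identify $M$ with $Y^-$. Let $Y^-_{\le d}$ be the span of the words $f_{j_1}[t^{s_1}]\cdots f_{j_k}[t^{s_k}]$ with $s_1+\dots+s_k\le d$. Since $f_i[t^s]=(\ad H_i)^sf_i$, formula \eqref{cop} gives, for $y\in Y^-_{\le d}$,
\begin{equation}\label{coid}
\Delta(y)\in y\ox1+Y\ox\bigl(\text{elements of }Y^-_{\le d}\text{ of positive degree}\bigr).
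\end{equation}

\begin{lem}\label{top}
For $y\in M$, the following identities hold in $V\ox M$:
\begin{align*}
f_i[g]\,(v_0\ox y)&=f_i[g]v_0\ox y+v_0\ox f_i[(g\Psi_i)_+]\,y,\\
\xi_i(u)\,(v_0\ox y)&=\Psi_i(u)\,v_0\ox\xi_i(u)\,y .
\end{align*}
\end{lem}

\begin{proof}
The first identity is clear for $g=1$. To pass from $g$ to $tg$, commute it with $\Delta(H_i)$. The sum in \eqref{cop} contributes $\hbar\,e_if_i[g]v_0\ox f_iy=\res(g\Psi_i)\,v_0\ox f_iy$. This is the required term, because $(tg\Psi_i)_+=t(g\Psi_i)_++\res(g\Psi_i)$.

Now commute the first identity with $\hbar\Delta(e_i)$. By \eqref{rel}, the element $\res(g\xi_i)$ acts on $v_0\ox M$ as $\res(g\Psi_i)+1\ox\res((g\Psi_i)_+\xi_i)=1\ox\res(g\Psi_i\xi_i)$. This is the second identity.
\end{proof}

\begin{prop}\label{Xi}
There is a unique linear map $\Xi:V\ox M\to\cP$ such that
\[
\Xi\bigl(y\,(v_0\ox y')\bigr)=\bar y^A*\bar y'^{B}\qquad\text{for all }y,y'\in Y^-.
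\]
\end{prop}

\begin{proof}
By \eqref{coid}, the vector $y(v_0\ox y')$ equals $yv_0\ox y'$ plus terms whose first factor has smaller degree. Hence these vectors span $V\ox M$.

Let $y,y'$ be words of total degree $\gamma$ with letters $f_{i_k}[g_k]$, $k=1,\dots,m$. The vector $y(v_0\ox y')$ depends linearly on the polynomial $\prod g_k(t_k)$. By \eqref{H} and Lemma \ref{top}, the operator $\bar H_{i,s}$ multiplies this polynomial by $\pi_{i,s}$. Express $\prod B_{i_k}(t_k)$ through the $\pi_{i,s}$ and substitute $\bar H_{i,s}$ for $\pi_{i,s}$. We get an operator $\mathsf B$ that depends only on $\gamma$ and replaces every $g_k$ by $g_kB_{i_k}$.

By Lemma \ref{top}, $f_i[gB_i]$ acts on $v_0\ox M$ as $1\ox f_i[gA_i]$. Therefore $\mathsf B\,y(v_0\ox y')=v_0\ox y''$ with $\bar y''=\bar y^A*\bar y'^B$. So $\Xi$ is the composition of $\mathsf B$ and the map $v_0\ox y''\mapsto\bar y''$.
\end{proof}

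The map $W:V\to\cP$, $W(v)=\Xi(v\ox1)$, is called the \emph{weight function}. By \eqref{coid}, right multiplication in $M=Y^-$ commutes with the action of $Y^-$ on $V\ox M$. Hence
\begin{equation}\label{Xiprop}
\Xi(yw)=\bar y^A*\Xi(w),\qquad \Xi(v\ox y)=W(v)*\bar y^B,\qquad \Xi(\bar H_iw)=\pi_i\,\Xi(w).
\end{equation}
Taking $w=v\ox1$ and using \eqref{cop} and \eqref{coid}, we obtain
\begin{gather}
\bar f_\beta^A*W(v)=W(f_\beta v)+W(v)*\bar f_\beta^B,\label{W1}\\
\pi_i\,W(v)=W(\bar H_iv)+\hbar\sum_{\beta>0}\beta_i\,W(e_\beta v)*\bar f^B_\beta,\label{W2}\\
W(yv_0)\equiv\bar y^A\pmod{\cJ_\gamma}\qquad\text{if }\deg y=\gamma.\label{W3}
\end{gather}

The weight function is the only graded linear map satisfying $W(v_0)=1$ and \eqref{W2}. Indeed, let $\widetilde W$ be the difference of two such maps, and let $\gamma\ne0$ be a minimal degree in which it is nonzero. Then $\pi_i\widetilde W(v)=\widetilde W(\bar H_iv)$ on $V_\gamma$. For $\gamma_i>0$ this is impossible, since multiplication by $\pi_i$ preserves no nonzero finite-dimensional subspace of $\cP_\gamma$. In particular, the weight function of $V_j(z_j)$ is obtained from that of $V_j$ by the substitution $t_k\mapsto t_k+z_j$.

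\begin{lem}\label{fact}
Let $V'$, $V''$ and $V=V'\ox V''$ be linear families with $A_i=A_i'A_i''$ and $B_i=B_i'B_i''$. Then
\[
W(v'\ox v'')=W'(v')^{A''}*W''(v'')^{B'}.
\]
\end{lem}

\begin{proof}
Define $W$ by this formula. By \eqref{W2} for $V'$ and $V''$, the difference
$\pi_iW(v'\ox v'')-W(\bar H_iv'\ox v''+v'\ox\bar H_iv'')$ equals
\[
\hbar\sum_{\beta>0}\beta_i\Bigl(W'(e_\beta v')^{A''}*\bigl(\bar f_\beta^{A''}*W''(v'')\bigr)^{B'}+W(v'\ox e_\beta v'')*\bar f_\beta^B\Bigr).
\]
By \eqref{W1} for $V''$, the first summand is $W(e_\beta v'\ox f_\beta v'')+W(e_\beta v'\ox v'')*\bar f_\beta^B$. In view of \eqref{cop}, $W$ satisfies \eqref{W2}. The lemma follows by uniqueness.
\end{proof}

\section{Hypergeometric cohomology}\label{s:coh}

\subsection{The master function}

Fix $\gamma$. Add an index $0$, and set
\[
t_0=0,\qquad \zeta(k,0)=A_{i_k}(t_k),\qquad \zeta(0,k)=B_{i_k}(t_k).
\]
For distinct $k,l\in\{0,\dots,m\}$, the numerator and the denominator of $\zeta(k,l)$ are products of factors $\pm\ell$, where $\ell=t_k-t_l+\eps$. Here $\eps$ is an integer multiple of $\hbar$, a root of some $B_i$, or minus a root of some $A_i$. Fix logarithms of $\pm p$. For such a factor and $j\in\Z$ set
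\[
\Gamma_{\pm\ell}[j]=(\pm p)^{j+\ell/p}\,\Gamma(j+\ell/p),\qquad\text{so that}\quad
\Gamma_{\pm\ell}[j+1]=\pm(\ell+jp)\,\Gamma_{\pm\ell}[j].
\]
The \emph{master function} $\Phi$ is obtained from $\prod_{k=1}^mq_{i_k}^{t_k/p}\prod_{k\ne l}\zeta(k,l)$ by replacing every factor $\pm\ell$, in the numerators and in the denominators, by $\Gamma_{\pm\ell}[0]$. It is $S_\gamma$-invariant.

A \emph{position} is a sequence of real numbers $\theta=(\theta_0,\dots,\theta_m)$ with $\theta_0=0$ and irrational pairwise differences. Let $\nu\in E$ be such that all numbers $\eps(\nu)$ are rational. Define $\Phi_{\theta,\nu}$ in the same way as $\Phi$, but replace a factor $\pm\ell$ of $\zeta(k,l)$ by
\[
\Gamma_{\pm\ell}\bigl[\,\lceil\theta_l-\theta_k+\eps(\nu)\rceil\,\bigr].
\]
Put $\Phi_\theta=\Phi_{\theta,0}$. Let $\tau_k$ be the shift $t_k\mapsto t_k+p$, and $1_k$ the $k$-th unit vector. Then
\begin{equation}\label{shift}
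\tau_k\Phi_\theta=q_{i_k}\Phi_{\theta-1_k},\qquad T_\nu\Phi_\theta=\Phi_{\theta,\nu}\quad\text{for }\nu\in E_\Z .
\end{equation}

Denominators occur only for pairs of variables of the same colour, and they have $\eps=0$. Since $\lceil\theta_l-\theta_k\rceil+\lceil\theta_k-\theta_l\rceil=1$, the two denominators of such a pair contribute $\pm(t_k-t_l)^{-1}$ to $\Phi_{\theta,\nu}/\Phi$, for any $\theta$ and $\nu$. Hence
\begin{equation}\label{unit}
\Phi_\theta=\Phi\;u_\theta\prod_{\theta_k<\theta_l}\zeta(k,l),
\end{equation}
where $u_\theta$ is, up to sign, a product of factors $(\ell+jp)^{\pm1}$ with nonzero integers $j$. Call $\theta$ \emph{narrow} if $|\theta_k-\theta_l|<1$ for all $k,l$. In that case $u_\theta=1$.

Set $\cF=\sum_\theta\Phi_\theta\,\K[t_1,\dots,t_m]$, the sum being over all positions. The next lemma is the source of the contiguity operators.

\begin{lem}\label{key}
All functions $\Phi_{\theta,\nu}$ belong to $\cF$. In particular, $T_\nu\cF=\cF$ for $\nu\in E_\Z$.
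\end{lem}

\begin{proof}
The polynomials $h\in\kk[t_1,\dots,t_m]$ with $h\Phi_{\theta,\nu}\in\cF$ form an ideal. Suppose that it has a zero $t^\circ$ over the algebraic closure $\bar\kk$. The nonzero constant $p$ is not a linear form on $E$. So there is a $\Q$-linear map $\chi:\bar\kk\to\Q$ with
\[
\chi(p)=0,\qquad \chi(\eps)=\eps(\nu)\quad\text{for all forms $\eps$ occurring in $\Phi$}.
\]
Define a position $\theta'$ by $\theta'_k=\theta_k+\chi(t^\circ_k)$.

Consider a factor $\pm\ell$ of the numerator of $\zeta(k,l)$. If $\ell(t^\circ)\in p\Z$, then $\chi(\ell(t^\circ))=0$, that is,
\[
\theta'_l-\theta'_k=\theta_l-\theta_k+\eps(\nu).
\]
So this factor contributes the same function to $\Phi_{\theta,\nu}$ and to $\Phi_{\theta'}$. If $\ell(t^\circ)\notin p\Z$, then the ratio of its two contributions is a rational function regular at $t^\circ$. The contributions of the denominators agree up to sign. Therefore $h\Phi_{\theta,\nu}=h'\Phi_{\theta'}$ for some polynomials $h,h'$ with $h(t^\circ)\ne0$, which is a contradiction. By the Nullstellensatz, the ideal contains $1$.
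\end{proof}

\subsection{The cohomology space and the dynamical operators}

The group generated by $S_\gamma$ and $\tau_1,\dots,\tau_m$ acts $\K$-linearly on $\cF$. Let $\cH$ be the space of coinvariants. The operators $p\,q_i\partial/\partial q_i$ preserve $\cF$ and commute with the group, so they act on $\cH$. If $\Phi F\in\cF$, denote its class by $\langle F\rangle$.

Let $y,y'$ be words with letters $f_{i_k}[g_k]$. By \eqref{unit},
\begin{equation}\label{narrow}
\Phi\cdot(\bar y^A*\bar y'^B)=\Sym\Bigl(\Phi_\theta\prod_kg_k(t_k)\Bigr).
\end{equation}
Here $\theta$ is any narrow position that increases along the word $yy'$, is negative on $y$, and is positive on $y'$. Thus $\langle\Xi(w)\rangle$ is defined for all $w\in(V\ox M)_\gamma$.

Apply the shifts $\tau_k$ for the variables of a final segment of $y'$ to the function under the sign $\Sym$. By \eqref{shift}, the position stays narrow and these variables now precede all others, including $t_0$. This gives the cyclic relation
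\begin{equation}\label{cyc}
\bigl\langle W(v)*\bar y^B\bigr\rangle=q^{\deg y}\,\bigl\langle\,\overline{\rho_p(y)}^{\,A}*W(v)\bigr\rangle,\qquad \deg v+\deg y=\gamma .
\end{equation}

\begin{thm}\label{iso}
The $\K$-linear map $\iota:V_\gamma\ox\K\to\cH$, $v\mapsto\langle W(v)\rangle$, is an isomorphism, and $\iota\circ D_i=p\,q_i\frac{\partial}{\partial q_i}\circ\iota$.
\end{thm}

\begin{proof}
\emph{The differential equation.} Since $\rho_p(f_\beta)=f_\beta$, relations \eqref{cyc} and \eqref{W1} give
\[
\bigl\langle W(v)*\bar f^B_\beta\bigr\rangle=\frac{q^\beta}{1-q^\beta}\,\bigl\langle W(f_\beta v)\bigr\rangle .
\]
Substituting this in \eqref{W2}, we get $\langle\pi_iW(v)\rangle=\iota(L_iv)$. It remains to note that $p\,q_i\,\partial\Phi/\partial q_i=\pi_i\Phi$.

\smallskip
\emph{Surjectivity.} By \eqref{shift}, the space $\cH$ is spanned by the classes of the functions $\Phi_\theta h$ with $0<\theta_k<1$ for $k\ge1$. By \eqref{narrow}, it is therefore spanned by the classes $\langle\Xi(w)\rangle$. Define a $\K$-linear operator $\Theta$ by
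\[
\Theta(v\ox y)=q^{\deg y}\,\rho_p(y)\,(v\ox1).
\]
By \eqref{Xiprop} and \eqref{cyc}, we have $\langle\Xi(\Theta w)\rangle=\langle\Xi(w)\rangle$.

By \eqref{coid}, $\Theta$ preserves each finite-dimensional space $(V\ox Y^-_{\le d})_\gamma\ox\K$. It is the identity on the subspace $V_\gamma\ox1\ox\K$. Its matrix on the quotient is polynomial in $q$ and vanishes at $q=0$, so $1-\Theta$ is invertible on the quotient. Thus every $w$ has the form $v\ox1+(1-\Theta)w'$, and then $\langle\Xi(w)\rangle=\iota(v)$.

\smallskip
\emph{Injectivity.} Let $\cF_0=\sum_\theta\Phi_\theta\,\kk[q^{\pm1}][t_1,\dots,t_m]$. Suppose that $\iota(v)=0$ and $v\ne0$. After clearing denominators, we may assume that $v=\sum v_\delta q^\delta$ is polynomial in $q$ and that $\Phi W(v)$ is zero in the coinvariants of $\cF_0$. Take a nonzero coefficient $v_\delta$ with $|\delta|$ minimal.

By \eqref{crit}, \eqref{W3} and Lemma \ref{resid}b), there is a functional $\varphi=\varphi_g$ with $\varphi(W(v_\delta))\ne0$. Multiply $g$ by a suitable idempotent modulo the ideal of Lemma \ref{resid}c). Then we may assume that $\varphi$ vanishes on a power of the maximal ideal of a single point $t^\circ$ with coordinates in $E^*$. So $\varphi$ extends to rational functions regular at $t^\circ$. It vanishes on $Q^{-1}\cJ_\gamma$ for every polynomial $Q$ with $Q(t^\circ)\ne0$, since $Q^{-1}$ can be replaced by a Taylor polynomial and absorbed in $g$.

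For a nonzero integer $j$ we have $\ell(t^\circ)+jp\ne0$, because $\ell(t^\circ)\in E^*$. Hence $u_\theta$ in \eqref{unit} can be written with an $S_\gamma$-invariant denominator $Q$ such that $Q(t^\circ)\ne0$. It follows that, for $h\in\kk[t_1,\dots,t_m]$,
\[
\Sym(\Phi_\theta h/\Phi)\in Q^{-1}\cP_\gamma .
\]
If some $\theta_k$ is positive, then this function lies in $Q^{-1}\cJ_\gamma$. Indeed, the variable $t_l$ with the largest position is then the last one in the shuffle product and carries the factor $\zeta(0,l)=B_{i_l}(t_l)$.

For $F\in\cF_0$ consider the formal Jackson sum
\[
I(F)=\sum_{\mathbf n\in\Z^m}\varphi\Bigl(\Sym\bigl((\tau_1^{n_1}\cdots\tau_m^{n_m}F)/\Phi\bigr)\Bigr).
\]
Let $F=\Phi_\theta h$. By \eqref{shift}, the term with index $\mathbf n$ is a multiple of $\prod q_{i_k}^{n_k}$ with coefficient in $\kk$, and it vanishes unless $n_k>\theta_k$ for all $k$. So $I$ is a well-defined $\kk[q^{\pm1}]$-linear map from $\cF_0$ to $\kk[[q]][q^{-1}]$. It is invariant under $S_\gamma$ and the $\tau_k$. Hence $I(\Phi W(v))=0$.

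On the other hand, let $v'\in V_\gamma$. By \eqref{narrow}, $\Phi W(v')$ involves only narrow positions, so only the terms with all $n_k\ge0$ contribute. Thus $I(\Phi W(v'))$ is a power series with constant term $|S_\gamma|\,\varphi(W(v'))$. Consequently, the coefficient of $q^\delta$ in $I(\Phi W(v))$ is $|S_\gamma|\,\varphi(W(v_\delta))\ne0$. This contradiction completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Lemma \ref{key}, the operators $T_\nu$, $\nu\in E_\Z$, act on $\cF$. They commute with $S_\gamma$, with the $\tau_k$, and with the $\partial/\partial q_i$. Set
\[
Z_\nu=\iota^{-1}\,T_\nu\,\iota .
\]
By Theorem \ref{iso}, these are difference operators satisfying the three required relations.

\smallskip
a) Let $V'=V_j(z_j)$, and let $V''$ be the product of the other factors of \eqref{tens}. The modules $V$, $V'\ox V''$ and $V''\ox V'$ have the same space $\cH$. Denote the three isomorphisms of Theorem \ref{iso} by $\iota$, $\iota_1$ and $\iota_2$. Isomorphisms of modules matching the highest weight vectors preserve weight functions. Omitting permutations of factors, we get $\iota=\iota_1U_1=\iota_2U_2$, where
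\begin{align*}
U_1&=R^{(1,j)}(z_1-z_j)\cdots R^{(j-1,j)}(z_{j-1}-z_j),\\
U_2&=R^{(j,n)}(z_j-z_n)\cdots R^{(j,j+1)}(z_j-z_{j+1}).
\end{align*}

Let $v',v''$ be weight vectors that do not depend on $z_j$. By Lemma \ref{fact}, $\Phi W(v'\ox v'')$ is the sum over all splittings of the terms
\begin{equation}\label{term}
\Phi\;W'(v')(t')\;W''(v'')(t'')\prod_{t_k\in t'}A''_{i_k}(t_k)\prod_{t_l\in t''}B'_{i_l}(t_l)\prod_{t_k\in t',\ t_l\in t''}\zeta(k,l).
\end{equation}
Apply \eqref{narrow} to $W'$ and $W''$. It shows that each term is a combination, with polynomial coefficients, of functions $\Phi_{\theta,-\nu/2}$ in which $\theta$ is close to $-1/2$ on $t'$ and close to $0$ on $t''$. By Lemma \ref{key}, each term belongs to $\cF$.

In \eqref{term}, increase $z_j$ by $p$ and decrease all variables in $t'$ by $p$. On the class in $\cH$ this acts as $T_{z_j}$. The functions $W'(v')$ and $W''(v'')$ do not change, and the power of $q$ is multiplied by $q^{-\deg v'}$. The only gamma factors that change are those connecting $t'$ with $t''$, those connecting $t'$ with the roots of $A'',B''$, and those connecting $t''$ with the roots of $A',B'$. Absorb the three products of \eqref{term} into these factors. Then the substitution interchanges $\Gamma_{\pm\ell}[0]$ and $\Gamma_{\pm\ell}[1]$ in each of them. In other words, it replaces $A''_{i_k}$, $B'_{i_l}$, $\zeta(k,l)$ by $B''_{i_k}$, $A'_{i_l}$, $\zeta(l,k)$.

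The result is $q^{-\deg v'}$ times the corresponding term for $v''\ox v'\in V''\ox V'$. Hence $T_{z_j}\iota_1=\iota_2\,(q^{(j)})^{-1}T_{z_j}$, and
\[
Z_\nu=U_2^{-1}\,(q^{(j)})^{-1}\,T_{z_j}\,U_1=K_j^{-1}T_{z_j}.
\]

b) Let $\mathcal R=\kk_0[\hbar]_{(\hbar-1)}$ be the local ring of the hyperplane $\hbar=1$. It is preserved by $T_\nu$. Put $\cF_{\mathcal R}=\sum_\theta\Phi_\theta\,\mathcal R[t_1,\dots,t_m]$. If $v$ is a vector of a homogeneous basis, then $\Phi W(v)\in\cF_{\mathcal R}$, because $V\ox M$ is defined over $\kk_0$.

The proof of Lemma \ref{key} applies to $\cF_{\mathcal R}$, with $\bar\kk$ replaced by the residue field of a maximal ideal of $\mathcal R[t_1,\dots,t_m]$. Only the existence of $\chi$ needs checking. If $\eps\in E^*$, $c\in\Q$, and $\eps+cp$ vanishes in that field, then $\eps+cp$ is a multiple of $\hbar-1$. Hence $\eps(\nu)=0$, so $\chi$ exists. Thus $T_\nu(\Phi W(v))\in\cF_{\mathcal R}$.

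The proof of surjectivity in Theorem \ref{iso} expresses the class of this function through $\iota$. It divides only by integers, by monomials in $q$, and by the determinant of $1-\Theta$ on the quotient. This determinant is a polynomial in $q$ over $\mathcal R$ with constant term $1$, so no pole along $\hbar=1$ appears. \qed

\section{Completeness of the contiguity and dynamical operators}\label{s:compl}

\subsection{Proof of Theorem \ref{conv}}

For $\nu\in E_\Z$ the operators exist by Theorem \ref{main}. Conversely, assume that they exist for some $\nu\in E$, and let $E^*_\nu=\{\eps\in E^*\mid\eps(\nu)\in\Z\}$. We must show that this group contains $\hbar$ and the roots of all $A_i$ and $B_i$.

Regard $D_i$ as an ordinary differential operator in $q_i$. It is gauge equivalent to its translate by $p\nu$. The point $q_i=0$ is a regular singular point, and $L_i=\bar H_i$ there. Exponents modulo integers are gauge invariants. So for every eigenvalue $\eps$ of $\bar H_i$ there is an eigenvalue $\eps'$ with $\eps+p\,\eps(\nu)-\eps'\in p\Z$. Both eigenvalues are linear forms, hence $\eps\in E^*_\nu$.

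On $V_{\alpha_i}\cong\kk[t]/(B_i)$, the operator $\bar H_i$ is multiplication by $t$, and $\hbar f_ie_i$ is the map $g\mapsto\res(g\Psi_i)\cdot1$. Therefore
\[
\det(u-\bar H_i)=B_i(u),\qquad \det(u-\bar H_i+\hbar f_ie_i)=B_i(u)\Psi_i(u)=A_i(u).
\]
The value of $L_i$ at $q_i=\infty$ on this space is $\bar H_i-\hbar f_ie_i$. The same argument at $q_i=\infty$ now shows that the roots of both $B_i$ and $A_i$ lie in $E^*_\nu$.

It remains to treat $\hbar$. By \eqref{rel} and \eqref{H},
\[
\xi_i(u)=1+\hbar\,\bigl[e_i,(u-\ad H_i)^{-1}f_i\bigr].
\]
So the poles of $\xi_i(u)$ on any weight space are differences of eigenvalues of $\bar H_i$, and they lie in $E_\nu^*$.

Let $w$ be a common eigenvector of the $\xi_j(u)$ that is killed by all $e_i[g]$ for one index $i$. Suppose that the eigenvalue $\psi$ of $\xi_i(u)$ has a pole $b$. The polynomials $g$ with $f_i[g]w=0$ form a nonzero ideal, which is contained in $(t-b)$ by \eqref{rel}. Let $(t-b)g$ be its generator. Then $f_i[g]w$ is again a common eigenvector, and the eigenvalue of each $\xi_j(u)$ is multiplied by $\omega_{ji}(u-b)$.

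Take a shortest path in the Dynkin diagram from the set of vertices with $\Psi_j\ne1$ to the set of short simple roots, and let $i$ be its last vertex. Starting from $v_0$, apply the above step at each vertex of the path. The last step turns the eigenvalue $\psi$ of $\xi_i(u)$, with a pole $b\in E^*_\nu$, into
\[
\psi(u)\,\frac{u-b-\hbar}{u-b+\hbar}\,.
\]
So $b-\hbar$ is either a pole of $\xi_i(u)$ or a zero of $\psi$. If the path has one vertex, then the zeros of $\psi$ are the roots of $A_i$. Otherwise, $\psi$ is a translate of $\omega_{ij}$ for a long root $\alpha_j$. Its zero and pole then differ by $2\hbar$ or $3\hbar$, so $b-\hbar$ is not a zero. In all cases $b-\hbar\in E^*_\nu$, and hence $\hbar\in E^*_\nu$. This proves the first assertion.

\smallskip
For the second assertion, compose the given operator with $Z_{-\nu}$. We have to show that an element $X\in\End V_\gamma\ox\K$ commuting with all $D_i$ lies in $C_\gamma$. Use a homogeneous basis, so that $L_i(\sigma x;q)=\sigma L_i(x;q)$. Expand $X(\sigma x;q)=\sum_k\sigma^kX_k$ in a Laurent series at $\sigma=0$. With $d$ denoting the differential in $q$, we have
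\[
p\,dX_{k+1}=-\sum_i[\bar H_i,X_k]\,d\log q_i+\hbar\sum_{\beta>0}[f_\beta e_\beta,X_k]\,d\log(1-q^\beta).
\]
Suppose that $dX_k=0$. The differential of a rational function has no residues, so $X_k\in C_\gamma$, and then $dX_{k+1}=0$. Since $X_k=0$ for $k\ll0$, induction shows that $dX=0$ and $X\in C_\gamma$. \qed

\subsection{Proof of Theorem \ref{cent}}

For generic Verma modules over $\g$, the irreducibility of weight spaces under the operators $f_\beta e_\beta$ is proved in \cite[Theorem 8.3]{MTL}. We use a different argument, of Wigner--Eckart type, and prove that $C_\gamma=\kk$ by induction on $|\gamma|$. The case $\gamma=0$ is clear.

Let $X\in C_\gamma$, and fix $i$ with $\gamma_i>0$. Consider the subalgebra $\gsl_2$ generated by $e=e_i/d_{ii}$ and $f=f_i$. Its weights in $V$ lie in $\mu_i+\Z$, and $\mu_i$ is transcendental over $\C$. So $\bigoplus_kV_{\gamma+k\alpha_i}$ is a direct sum $\bigoplus_\lambda N_\lambda\ox M_\lambda$. Here $M_\lambda$ is the irreducible Verma module over $\gsl_2$ with highest weight vector $v_\lambda$, and $N_\lambda$ is a multiplicity space. For the same reason, all $f_j$ are injective and all $e_j$ are surjective on $V$.

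The operator $fe$ separates the summands that meet $V_\gamma$. Hence $X$ is given by operators $X_\lambda\in\End N_\lambda$. The same operators define $X^{(i)}\in\End V_{\gamma-\alpha_i}$ with
\begin{equation}\label{descend}
Xf_i=f_iX^{(i)},\qquad e_iX=X^{(i)}e_i .
\end{equation}
We claim that $X^{(i)}\in C_{\gamma-\alpha_i}$.

The $\kk$-span of $U_{\le2}(\g)+J(\g)$ is a finite-dimensional $\ad\g$-module. Its zero weight subspace acts on each weight space of $V$ as the span of $1$, the $\bar H_j$ and the $f_\beta e_\beta$. This subspace is spanned by elements $a$ with $[e,[f,a]]=\kappa a$, $\kappa\in\Z$. Write a block of such an element as
\[
w\ox f^sv_\lambda\mapsto a_s(w)\ox f^{s'}v_{\lambda'},\qquad \lambda-2s=\lambda'-2s',
\]
where $a_s:N_\lambda\to N_{\lambda'}$, and $a_s=0$ if $\min(s,s')<0$. For $s,s'\ge0$, the equation for $a$ reads
\[
(s'+1)(\lambda'-s')(a_s-a_{s+1})+s(\lambda-s+1)(a_s-a_{s-1})=\kappa\,a_s .
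\]
Let $s_0$ be the value of $s$ for which $\min(s,s')=0$. The recursion gives $a_s=\phi_s(\mu_i)\,a_{s_0}$, where $\phi_s$ is a rational function with a finite limit $\bar\phi_s$ at infinity. The limits satisfy
\[
(s'+1)(\bar\phi_{s+1}-\bar\phi_s)=s\,(\bar\phi_s-\bar\phi_{s-1}),\qquad \bar\phi_{s_0}=1,\quad\bar\phi_{s_0-1}=0 .
\]
Thus $\bar\phi_s\ge1$, and so $\phi_s(\mu_i)\ne0$, for all $s\ge s_0$. The equality $X_{\lambda'}a_s=a_sX_\lambda$ holds for the value of $s$ corresponding to $V_\gamma$. Hence it holds for all $s$, which proves the claim.

By the induction hypothesis, $X^{(i)}$ is a scalar $\eta_i$. Since $X$ commutes with $\bar H_i$, relations \eqref{descend} and \eqref{H} show that $X=\eta_i$ on all subspaces $f_i[g]V_{\gamma-\alpha_i}$. As $i$ and $g$ vary, these subspaces span $V_\gamma$. If $i\ne j$ and $\gamma_i,\gamma_j>0$, then
\[
\eta_i\,e_jf_i=e_jXf_i=\eta_j\,e_jf_i\qquad\text{on }V_{\gamma-\alpha_i}.
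\]
The map $e_jf_i=f_ie_j$ is a surjection onto $V_{\gamma-\alpha_i-\alpha_j}\ne0$ followed by an injection, so it is nonzero. Hence $\eta_i=\eta_j$, and $X$ is a scalar.

\smallskip
Now assume that $E_\Z$ spans $E$. A differential operator has a unique expression as a sum of monomials in $D_1,\dots,D_r$ with left coefficients in $\End V_\gamma\ox\K$. It commutes with all $Z_\nu$ if and only if each coefficient does. The subfield of $\K$ fixed by all $T_\nu$ is $\C(q)$, and the trace of such a coefficient lies in this subfield. So it suffices to show that the space $\mathcal C$ of traceless elements of $\End V_\gamma\ox\K$ commuting with all $Z_\nu$ is zero.

Invariants of a semilinear group action that are linearly independent over the fixed field stay independent over the whole field. Hence $\dim_{\C(q)}\mathcal C<\infty$. The space $\mathcal C$ is stable under the operators $\ad D_i$. Suppose that $\mathcal C\ne0$, and let $\mathcal C'$ be a minimal nonzero stable $\C(q)$-subspace.

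Work in a homogeneous basis. Let $k$ be the least order at $\sigma=0$ of the functions $X(\sigma x;q)$, $X\in\mathcal C'$. Taking the coefficient of $\sigma^k$ is a nonzero $\C(q)$-linear map on $\mathcal C'$, and it turns $\ad D_i$ into $p\,q_i\partial/\partial q_i$. Take a suitable matrix entry of this coefficient and evaluate it at a generic point $x\in E$. We obtain a nonzero map $\mathcal C'\to\C(q)$ with the same properties. By minimality it is an isomorphism. The preimage of $1$ is a nonzero traceless element commuting with all $D_i$. By Theorem \ref{conv} it lies in $C_\gamma=\kk$, which is a contradiction. \qed

\end{document}
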